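\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\claim}[2]{\vskip 5pt\noindent{\bf Claim #1.} \emph{#2}\vskip 5pt\noindent\emph{Proof of Claim #1.} }
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{On the continuity of homomorphisms from group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, after adding Sacks reals side by side to a model of the
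continuum hypothesis, every homomorphism from $L^1(G)$ into a Banach algebra
is continuous whenever the locally compact group $G$ is abelian, compact or
connected. The same holds for every $\sigma$-compact group which is a product
of finitely many abelian or compact subgroups. Consequently the existence of
discontinuous homomorphisms from $\ell^1(\Z)$ or $L^1(\R)$, which Esterle
deduced from the continuum hypothesis, is independent of ZFC. In the same
model a locally compact group is amenable exactly when all homomorphisms from
its Fourier algebra are continuous.
\end{abstract}

\maketitle

\section{Introduction}

For a locally compact group $G$, let $L^1(G)$ be its complex group algebra
under convolution. By a homomorphism we mean a linear multiplicative map into
an arbitrary Banach algebra. Our aim is to show that ZFC does not decide
whether the homomorphisms from $L^1(G)$ are continuous, even for $G=\Z$ or
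$G=\R$. The independence consists of two statements, where CH is the continuum
hypothesis:
\[
\begin{array}{c}
\textit{Under CH, there is a discontinuous homomorphism from }L^1(G)\\
\textit{if }G\textit{ has an infinite second countable abelian quotient.}
\end{array}\eqno{(\mathrm{I})}
\]
\[
\begin{array}{c}
\textit{In the side-by-side Sacks model, every homomorphism from }L^1(G)\\
\textit{is continuous if }G\textit{ is abelian, compact or connected.}
\end{array}\eqno{(\mathrm{II})}
\]
Statement (I) is known. Esterle \cite{Esterle2} proved that under CH every
infinite-dimensional separable commutative Banach algebra has a discontinuous
homomorphism, and one composes it with the open surjection
$L^1(G)\to L^1(G/N)$. We prove (II), in the more general form of Theorem
\ref{main}.

For the algebras $C(K)$ the corresponding question is Kaplansky's problem.
Dales \cite{Dales1} and Esterle \cite{Esterle1} constructed discontinuous
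homomorphisms from CH, and Solovay and Woodin found models in which there are
none (see \cite{DalesWoodin}, and \cite{Todorcevic} for the approach through
forcing axioms). Models with discontinuous homomorphisms and larger continuum
appear in \cite{Woodin} and \cite{Dumas}. The Solovay--Woodin theorem does not
apply directly to group algebras: a homomorphism from $\ell^1(\Z)$ need not
extend to $C(\mathbb{T})$, and $\ell^1(\Z)$ has no continuous functional
calculus.

The question of when there is a discontinuous homomorphism from $L^1(G)$ was
studied by Runde \cite{Runde1,Runde2,Runde3}, with existence results that
assume CH. For abelian $G$, the theory of Bade and Curtis \cite{BadeCurtis}
gives continuity on a dense subalgebra. Willis \cite{Willis} proved that all
\emph{derivations} from $L^1(G)$ are continuous when $G$ is connected or is a
product of finitely many abelian subgroups. To our knowledge it was not known,
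for any infinite abelian $G$, whether ZFC alone yields a discontinuous
homomorphism from $L^1(G)$. By (II) it does not, and it does not for any
compact or connected group either. We do not settle the case of arbitrary
locally compact groups.

The forcing argument follows an idea of Brech \cite{Brech}, who built on work
of Just and Koszmider \cite{JustKoszmider}. She showed that $\wp(\N)\cap V$
keeps the Grothendieck property after forcing with a product of Sacks
forcings. Her method is to reduce a name, by fusion, to finitely many
possibilities at each stage, and to build in $V$ one object that handles all
of them. We use the same forcing and the same method against a name for an
embedding of an ultrapower. The ultrafilter enters only through its trace on
$\wp(\N)\cap V$, and the objects built in $V$ are sequences which separate two
conditions. Another use of countable support products against all ultrafilters
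is found in \cite{ChodounskyGuzman}.

Let $\ell(k)=2^{k^2+1}$ and $\F=\prod_{k\in\N}\{0,\dots,\ell(k)-1\}$, where
$\N=\{0,1,\dots\}$. We write $f<_Ug$ if $\{k:f(k)<g(k)\}\in U$, and $f<^*g$ if
this set is cofinite. The two halves of the proof meet in the following
statement:
\[
\begin{array}{c}
\textit{There are no nonprincipal ultrafilter }U\textit{ on }\N
\textit{ and map }\Phi:\F\to\Z^\N\\
\textit{such that }f<_Ug\textit{ implies }\Phi(f)<^*\Phi(g).
\end{array}\eqno{(\mathrm{W})}
\]
Conditions of this form are due to Woodin, who proved their consistency by
iterated forcing. The idea of defining $\Phi$ from the norms of powers is also
his (see \cite{DalesWoodin}). The main difficulty in deducing (II) from (W) is
that the natural commutative algebras, those of subgroups of $G$, lie in the
measure algebra $M(G)$, where the homomorphism is not defined. We replace their
elements by powers of elements of $L^1(G)$ which move spectra very little. This
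combines the power factorization of Allan and Sinclair \cite{AllanSinclair}
with spectral subspaces in the sense of Arveson \cite{Arveson}. The final
passage from subgroups to their product follows the strategy of \cite{Willis}.

Let $\D$ be a commutative semisimple regular Banach algebra, viewed as an
algebra of functions on its character space $\Omega$. Its unitization $\D^\#$
is a normal algebra of functions on $\Omega\cup\{\infty\}$, and supports are
taken in this compact space. For finite $F\subseteq\Omega$, let $\mm(F)$ be
the ideal of elements of $\D$ vanishing on $F$. Let $\jj(F)$ be the ideal of
those whose support is a compact subset of $\Omega\setminus F$. Every ideal
with hull $F$ contains $\jj(F)$. We call $\D$ a \emph{strong Ditkin algebra} if
each $\mm(F)$, including $\mm(\emptyset)=\D$, has a bounded approximate identity
contained in $\jj(F)$. By taking products, it suffices to check this for
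$|F|\leq1$. Examples are $C_0(\Omega)$, and $L^1(G)$ for abelian $G$
(\cite{Rudin}, Section 2.6). We use \emph{Cohen factorization} in the following
form. If a Banach algebra $R$ has a bounded left approximate identity and $X$
is a Banach left $R$-module, then every null sequence in the closed span of
$RX$ has the form $(rx_j)_j$, with $r\in R$ and $x_j\to0$ in that closed span.
The same holds on the right. These facts can be found in \cite{Dales2}.

We denote by $\Sa^I$ the set of countable partial functions from $I$ into the
perfect subtrees of $2^{<\N}$, ordered coordinatewise. For $s\in\Sa^I$, let
$[s]=\prod_{\alpha\in\dom s}[s(\alpha)]$, where $[s(\alpha)]$ is the set of
branches of $s(\alpha)$. If $\sigma$ chooses a node
$\sigma(\alpha)\in s(\alpha)$ for finitely many $\alpha$, then $s|\sigma$ is
obtained by keeping in these trees only the nodes comparable with
$\sigma(\alpha)$. We call $s|\sigma$ a \emph{cell} of $s$; the sets
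$[s|\sigma]$ form a clopen base of $[s]$. Under CH, $\Sa^\kappa$ has the
$\omega_2$-chain condition and preserves cardinals. We also need the following
form of \emph{fusion}. If $D_m$, $m\in\N$, are dense and open below $s$, there
is $t\leq s$ such that, for each $m$, finitely many sets $[t|\sigma]$ with
$t|\sigma\in D_m$ cover $[t]$. See \cite{Baumgartner}, in particular Lemmas 1.6
and 1.8.

Section 2 proves (W) in the Sacks model. Section 3 derives from (W) a
continuity result for multipliers, and Section 4 contains the main theorem.

\section{Some combinatorial results}

For $x=(x_i)_{i\in\N}\in(2^\N)^\N$ define $a_x\in\F$ by
\[
a_x(k)=2\sum_{i,j<k}x_i(j)\,2^{ki+k-1-j}.
\]
The binary digits of $a_x(k)/2$, starting from the most significant, are those
of $x_{k-1}\rest k,\dots,x_0\rest k$.

\begin{lema}\label{separation}
For each $i\in\N$, let $r_i$ and $s_i$ be perfect trees with incomparable
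stems. There are $b\in\F$, $Y\subseteq\N$ and $k_0\in\N$ with the following
property, which persists in forcing extensions. If $x\in\prod_i[r_i]$,
$y\in\prod_i[s_i]$ and $k\geq k_0$, then
\[
a_x(k)<b(k)<a_y(k)\ \text{ for }k\in Y,\qquad
a_y(k)<b(k)<a_x(k)\ \text{ for }k\notin Y.
\]
If the stem of $r_i$ lies to the left of that of $s_i$ for almost all $i$, then
$Y$ is cofinite.
\end{lema}

\begin{proof}
Let $d_i$ be the first place where the two stems differ, and let $k_0=d_0+1$.
For $k\geq k_0$ put $i(k)=\max\{i<k:d_i<k\}$. Put $k$ into $Y$ if the stem of
$r_{i(k)}$ has the digit $0$ at $d_{i(k)}$. Since $i(k)\to\infty$, the last
assertion holds.

If $i(k)<i<k$, then $d_i\geq k$, so $x_i\rest k=y_i\rest k$ is determined by
the stems. The stems also determine $x_{i(k)}$ and $y_{i(k)}$ up to and
including their first difference. Hence the binary expansions of all the
numbers $a_x(k)$ and $a_y(k)$ begin with one fixed string. It is followed by
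one fixed digit for all the $a_x(k)$ and by the opposite digit for all the
$a_y(k)$. So one of these two sets of even numbers lies below the other, as
indicated by $Y$. Let $b(k)$ be an odd number between them, and let $b(k)=0$
for $k<k_0$.
\end{proof}

\begin{lema}\label{reading}
Suppose that $s\in\Sa^\kappa$ forces $\dot c\in\Z^\N$. There are $q\leq s$ and
a continuous $C:[q]\to\Z^\N$ such that, for every $w\in[q]$ and $m\in\N$, some
cell $q|\sigma$ with $w\in[q|\sigma]$ forces $\dot c(m)=C(w)(m)$.
\end{lema}

\begin{proof}
Apply fusion to the sets of conditions deciding $\dot c(m)$. Two cells with a
common point are compatible. So the decided values define $C(w)(m)$
unambiguously, as a locally constant function of $w$.
\end{proof}

The next lemma is a well-known variant of a theorem of Mycielski
\cite{Mycielski}.

\begin{lema}\label{mycielski}
Let $K_i$, $i\in\N$, be Cantor sets and let $O_m$, $m\in\N$, be dense open
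subsets of $\prod_iK_i$. There are nonempty perfect sets $L_i\subseteq K_i$
with $\prod_iL_i\subseteq\bigcap_mO_m$.
\end{lema}

\begin{proof}
We construct finite families $\mathcal P_{m,i}$ of pairwise disjoint nonempty
clopen subsets of $K_i$. For each $m$, almost all of them will equal $\{K_i\}$.
Start with $\mathcal P_{0,i}=\{K_i\}$. At stage $m$, split each member of
$\mathcal P_{m,i}$ in two for $i\leq m$. There are finitely many ways to choose
one piece in every coordinate. Treat them in turn, each time shrinking finitely
many of the chosen pieces so that their product is contained in $O_m$. The
resulting families $\mathcal P_{m+1,i}$ satisfy
$\prod_i\bigcup\mathcal P_{m+1,i}\subseteq O_m$. Each set
$\bigcap_m\bigcup\mathcal P_{m,i}$ is compact and uncountable, so it contains a
nonempty perfect set $L_i$.
\end{proof}

\begin{prop}\label{forcing}
Assume CH and let $\kappa\geq\omega_2$. Then $\Sa^\kappa$ forces
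$(\mathrm W)$.
\end{prop}

\begin{proof}
Suppose that $p_0$ forces that $\dot U$ and $\dot\Phi$ form a counterexample.
We work in the ground model. For each $b\in\F$ and $m\in\N$, fix a maximal
antichain below $p_0$ of conditions deciding $\dot\Phi(\check b)(m)$. For each
$Y\subseteq\N$, fix one of conditions deciding whether $\check Y\in\dot U$. By
CH and the chain condition, some $L\subseteq\kappa$ of size $\omega_1$ contains
the domains of $p_0$ and of all these conditions. Thus
\begin{equation}\label{decide}
\begin{array}{c}
\text{every }p\leq p_0\text{ in }\Sa^L\text{ has an extension in }\Sa^L
\text{ which decides}\\
\text{a given value }\dot\Phi(\check b)(m)\text{ or a given statement }
\check Y\in\dot U.
\end{array}
\end{equation}

Choose distinct $\alpha_i\in\kappa\setminus L$ for $i\in\N$. Let $\dot a$ name
$a_x$, where $x_i$ is the generic real at $\alpha_i$, and let $\dot c$ name
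$\dot\Phi(\dot a)$. Take $q\leq p_0$ and $C$ from Lemma \ref{reading}, with all
the $\alpha_i$ in $S=\dom q$. Write $q_0=q\rest L$ and
$q_1=q\rest(\kappa\setminus L)$.

By a \emph{triple} we mean $(p,r,s)$ with $p\leq q_0$ in $\Sa^L$ and
$r,s\leq q_1$ in $\Sa^{\kappa\setminus L}$. Its \emph{box} is the nonempty
subset $[p\rest S]\times[r\rest S]\times[s\rest S]$ of
$Q=[q_0]\times[q_1]\times[q_1]$. A triple is \emph{split} if $r(\alpha_i)$ and
$s(\alpha_i)$ have incomparable stems for all $i$. Every triple has a split
extension, and Lemma \ref{separation} assigns $b$ and $Y$ to each split triple.
Put
\begin{align*}
\Delta&=\{(z,x,y)\in Q:C(z,x)<^*C(z,y)\},\\
\Delta'&=\{(z,x,y)\in Q:C(z,y)<^*C(z,x)\}.
\end{align*}

\claim{1}{Let $(p,r,s)$ be split. If $p\Vdash\check Y\in\dot U$, its box meets
$\Delta$. If $p\Vdash\check Y\notin\dot U$, its box meets $\Delta'$.}
By symmetry we consider only the first case. By Lemma \ref{separation},
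$p\cup r$ forces $\dot a<_{\dot U}\check b$ and $p\cup s$ forces
$\check b<_{\dot U}\dot a$. Extend first $p$ and $r$, and then $p$ and $s$, to
obtain a triple $(p',r',s')$ and $m_0\in\N$ such that
\begin{align*}
p'\cup r'&\Vdash\forall m\geq m_0\quad\dot c(m)<\dot\Phi(\check b)(m),\\
p'\cup s'&\Vdash\forall m\geq m_0\quad\dot\Phi(\check b)(m)<\dot c(m).
\end{align*}
Fix $(z,x,y)$ in the box of $(p',r',s')$ and $m\geq m_0$. By Lemma
\ref{reading}, restricting $p'$, $r'$ and $s'$ to finitely many initial
segments of coordinates of $z$, $x$ and $y$ gives a triple $(p'',r'',s'')$ with
\[
p''\cup r''\Vdash\dot c(m)=C(z,x)(m),\qquad
p''\cup s''\Vdash\dot c(m)=C(z,y)(m).
\]
By \eqref{decide}, some extension of $p''$ in $\Sa^L$ forces
$\dot\Phi(\check b)(m)=l$ for an integer $l$. It is compatible with both $r''$
and $s''$, so $C(z,x)(m)<l<C(z,y)(m)$. Hence $(z,x,y)\in\Delta$. $\square$

\claim{2}{Both $\Delta$ and $\Delta'$ are dense in $Q$.}
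A basic open subset of $Q$ is the box of a triple $(p,r,s)$ in which $r$ and
$s$ are cells of $q_1$. Then $r(\alpha_i)=s(\alpha_i)$ for almost all $i$. So
there is a split extension in which the stem of the second component at
$\alpha_i$ lies to the left of that of the third for almost all $i$. Its set
$Y$ is cofinite, and Claim 1 shows that its box meets $\Delta$. Exchanging the
last two coordinates gives the density of $\Delta'$. $\square$
\vskip 5pt

For $n\in\N$, let $O_n$ be the set of $(z,x,y)\in Q$ such that
$C(z,x)(m)<C(z,y)(m)$ for some $m\geq n$ and $C(z,x)(m')>C(z,y)(m')$ for some
$m'\geq n$. It is the intersection of two open sets, one containing $\Delta$
and the other containing $\Delta'$. By Claim 2 it is dense and open. Lemma
\ref{mycielski} gives a triple whose box is contained in $\bigcap_nO_n$, and
therefore misses $\Delta\cup\Delta'$. Extend it to a split triple, and use
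\eqref{decide} to extend the first component so that it decides whether
$\check Y\in\dot U$. This contradicts Claim 1.
\end{proof}

\section{Some results on multipliers}

Let $\M$ be a unital Banach algebra, let $A$ be a closed two-sided ideal of
$\M$, and let $\D$ be a closed subalgebra of $\M$ which is a strong Ditkin
algebra. We map $\D^\#$ into $\M$ by sending the adjoined identity to $1$. A
pair $(\mu,\nu)$ of elements of $\D^\#$ is \emph{separated} if their supports
are disjoint. We call $(\M,A,\D)$ \emph{admissible} if there is $c\geq1$ with
the following property. For every finite set of separated pairs, $A$ has a left
approximate identity, bounded by $c$, whose elements $\varepsilon$ satisfy
$\mu\varepsilon\nu=0$ for all pairs $(\mu,\nu)$ in the set.

Throughout this section $(\M,A,\D)$ is admissible and $\theta:A\to B$ is a
homomorphism. Put
\[
\I=\{u\in\M:\text{ for every }a\in A,\text{ the map }x\mapsto\theta(aux)
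\text{ is continuous on }A\}.
\]
This is a two-sided ideal of $\M$, not necessarily closed. Parts (a) and (b) of
the next lemma are versions of the main boundedness theorem of
\cite{BadeCurtis}.

\begin{lema}\label{ideal}
\begin{enumerate}
\item[(a)] If $u_n,u'_n\in\M$ and $u_nu'_l=0$ for $n\neq l$, then
$u_nu_n'\in\I$ for almost all $n$.
\item[(b)] The hull $F$ of $\I\cap\D$ in $\Omega$ is finite, and
$\jj(F)\subseteq\I$.
\item[(c)] There is a submultiplicative seminorm $\|\cdot\|_\theta$ on $A$ with
kernel $\I\cap A$. If $d\in A$ and $\|d\|<1$, then $\|d^m\|_\theta\to0$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Otherwise we may assume that $u_nu_n'\notin\I$ for all $n$. Choose
$a_n\in A$ witnessing this, and then $x_n\in A$ with
\[
\|u'_nx_n\|\leq2^{-n},\qquad
\|\theta(a_nu_nu'_nx_n)\|>n\|\theta(a_nu_n)\|.
\]
For $x=\sum_lu'_lx_l$ we have
$\theta(a_nu_n)\theta(x)=\theta(a_nu_nu'_nx_n)$. Hence $\|\theta(x)\|>n$ for
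every $n$, which is impossible.

(b) If $F$ were infinite, regularity would give elements $\mu_n\in\D$ with
pairwise disjoint supports, each nonzero at some point of $F$. Then
$\mu_n^2\notin\I$ for all $n$, contrary to (a). The ideal $\I\cap\D$ has hull
$F$, so it contains $\jj(F)$.

(c) Let $\mathfrak S$ be the separating space of $\theta$, that is, the set of
limits of convergent sequences $\theta(x_n)$ with $x_n\to0$. It is a closed
subspace of $B$ and $\theta(A)\mathfrak S\subseteq\mathfrak S$. Let $\pi(a)$ be
the operator of left multiplication by $\theta(a)$ on $\mathfrak S$. The map
$x\mapsto\theta(a)\theta(x)$ is continuous if and only if $\pi(a)=0$
(\cite{Dales2}, Section 5.2). Define $\|y\|_\theta$ as the norm of right
multiplication by $\pi(y)$ on the normed algebra $\pi(A)$. This seminorm is
submultiplicative. It vanishes exactly when $\pi(ay)=0$ for all $a\in A$, that
is, when $y\in\I$. The canonical homomorphism from $A$ into the completion of
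$(A/(\I\cap A),\|\cdot\|_\theta)$ does not increase spectral radii, so
$\lim_m\|d^m\|_\theta^{1/m}\leq\|d\|$.
\end{proof}

\begin{lema}\label{power}
Let $z\in A$, let $N\geq1$ and fix finitely many separated pairs. There are
$E,z'\in A$ such that $z=E^Nz'$, $\|E\|\leq c$, $\|z'\|\leq2\|z\|$, and
$\mu E^j\nu=0$ for each of the pairs $(\mu,\nu)$ and all $0\leq j\leq N$.
\end{lema}

\begin{proof}
We may assume that $z\neq0$. For each pair $(\mu,\nu)$ use normality to choose
$\nu_0=\nu,\nu_1,\dots,\nu_N\in\D^\#$, with supports disjoint from $\supp\mu$,
such that $\nu_{j+1}=1$ on a neighbourhood of $\supp\nu_j$. The pairs
$(1-\nu_{j+1},\nu_j)$ are separated. Let $\mathcal E$ be the closed subspace of
all $E\in A$ with $(1-\nu_{j+1})E\nu_j=0$ for all these new pairs. For
$E\in\mathcal E$, induction on $j\leq N$ gives $E^j\nu\in\nu_j\M$, and so
$\mu E^j\nu=0$. It remains to find the factor $E$ in $\mathcal E$, which we do
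by Cohen's method, as in \cite{AllanSinclair}.

Let $(\varepsilon_\lambda)\subseteq\mathcal E$ be a left approximate identity
of $A$ bounded by $c$. Put $\gamma=1/(2c+2)$ and
$g_\lambda=(1-\gamma)1+\gamma\varepsilon_\lambda$, computed in $A^\#$. Then
$\|g_\lambda-1\|\leq1/2$, so $\|g_\lambda^{-1}\|\leq2$, and
$g_\lambda^{-1}x\to x$ for every $x\in A$. Starting with $b_0=1$, we choose
indices $\lambda_n$ so that the elements
\[
b_n=(1-\gamma)^n1+s_n,\qquad
s_n=\sum_{j<n}\gamma(1-\gamma)^j\varepsilon_{\lambda_j},
\]
are invertible and $\|b_{n+1}^{-N}z-b_n^{-N}z\|\leq2^{-n-1}\|z\|$. Given $b_n$,
the candidate for $b_{n+1}$ corresponding to $\lambda$ is
\[
b(\lambda)=g_\lambda\bigl((1-\gamma)^n1+g_\lambda^{-1}s_n\bigr).
\]
The second factor tends to $b_n$ in norm. Hence eventually the $b(\lambda)$ are
invertible with uniformly bounded inverses, and
$b(\lambda)^{-1}x\to b_n^{-1}x$ for every $x\in A$. It follows that
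$b(\lambda)^{-N}z\to b_n^{-N}z$, so a suitable $\lambda_n$ exists. Now
$E=\lim_nb_n=\lim_ns_n$ and $z'=\lim_nb_n^{-N}z$ are as required.
\end{proof}

\begin{prop}\label{multipliers}
Assume $(\mathrm W)$. Then $\mm(F)\subseteq\I$, where $F$ is the finite set
from Lemma \ref{ideal}.
\end{prop}

\begin{proof}
Suppose that $\mu\in\mm(F)\setminus\I$. There are $a\in A$ and $x_j\to0$ in $A$
such that $\theta(a\mu x_j)\not\to0$. By Cohen factorization, $x_j=yx_j'$ with
$y\in A$ and $x'_j\to0$. Thus $\mu y\notin\I$.

Let $(f_\lambda)\subseteq\jj(F)$ be an approximate identity of $\mm(F)$, and let
$K=1+\sup_\lambda\|f_\lambda\|$. For $k\geq2$ put
\[
N_k=k\,\ell(k),\qquad\eta_k=\bigl(4K\,8^k(2^kc)^{N_k}\bigr)^{-1}.
\]
Write $e\prec e'$ if $e'=1$ on a neighbourhood of $\supp e$. We choose
$e_0=0\prec e_1\prec e_2\prec\cdots$ in $\jj(F)$ such that $\|e_k\|\leq K$ and
\[
z_k=(\mu-e_{k-1}\mu)y\quad\text{satisfies}\quad\|z_k\|\leq\eta_k\qquad(k\geq2).
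\]
This is possible: given $e_k$, take $g\in\jj(F)$ with $e_k\prec g$, and let
$e_{k+1}=f_\lambda+g-f_\lambda g$ for large $\lambda$. Indeed,
$1-e_{k+1}=(1-g)(1-f_\lambda)$, while $f_\lambda g\to g$ and
$f_\lambda\mu\to\mu$.

For $k\geq2$ define
\[
u_k=e_{k+1}-e_k,\qquad t_k=e_{k+2}-e_{k-1},\qquad v_k=e_{k+3}-e_{k-2}.
\]
These elements belong to $\jj(F)\subseteq\I$ and have norm at most $2K$.
Moreover $u_k\prec t_k\prec v_k$, $u_ke_{k-1}=0$, and $v_kv_l=0$ when
$|k-l|\geq6$. We have
\[
\mu y=e_2\mu y+\sum_{k\geq2}u_kz_k,
\]
where the series converges absolutely and $e_2\mu y\in\I$. So there is a
residue class $R$ modulo $6$ in $\{2,3,\dots\}$ with
$\sum_{k\in R}u_kz_k\notin\I$.

\claim{1}{There are $T_k\in A$ with $\|T_k\|\leq2^{-k}$ and $y_{k,j}\in A$ with
$\|y_{k,j}\|\leq4^{-k}$, for $k\in R$ and $0\leq j\leq N_k$, such that
\[
v_ky_{k,j}=y_{k,j},\qquad T_ky_{k,j}=y_{k,j+1}\quad(j<N_k),\qquad
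\sum_{k\in R}y_{k,N_k}\notin\I.
\]}
Apply Lemma \ref{power} to $z_k$, $N_k$ and the separated pairs $(u_k,1-t_k)$
and $(1-v_k,t_k)$. We obtain $z_k=E_k^{N_k}z'_k$. Put
\[
T_k=(2^kc)^{-1}E_k,\qquad w_k=2^k(2^kc)^{N_k}z_k',\qquad y_{k,j}=T_k^jt_kw_k.
\]
The choice of $\eta_k$ gives the norm estimate, and the second pair gives
$v_ky_{k,j}=y_{k,j}$. The first pair gives
$u_ky_{k,N_k}=u_kT_k^{N_k}w_k=2^ku_kz_k$. For distinct $k,l\in R$ we have
$u_lv_k=0$. Therefore
\[
\Bigl(\sum_{k\in R}2^{-k}u_k\Bigr)\Bigl(\sum_{k\in R}y_{k,N_k}\Bigr)
=\sum_{k\in R}u_kz_k\notin\I.
\]
As $\I$ is an ideal of $\M$, the second factor is not in $\I$. $\square$

\claim{2}{There are $Z\subseteq R$ and a nonprincipal ultrafilter $U$ on $\N$
such that $Z\in U$ and $\sum_{k\in Z}y_{k,N_k}\notin\I$, while
$\sum_{k\in X}y_{k,j_k}\in\I$ whenever $X\subseteq Z$, $X\notin U$ and
$0\leq j_k\leq N_k$.}
Call a sequence $(x_k)$ in $A$, indexed by a subset of $R$, \emph{small} if
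$v_kx_k=x_k$ for all $k$ and $\sum_k2^k\|x_k\|<\infty$. The sequences
$(y_{k,j_k})_k$ are small. Let $\mathcal N$ consist of the sets $X\subseteq R$
such that $\sum_{k\in X}x_k\in\I$ for every small sequence $(x_k)_{k\in X}$.
This is an ideal of subsets of $R$. It contains the finite sets because
$v_k\in\I$, and it does not contain $R$ by Claim 1.

Suppose that $X_n\notin\mathcal N$, $n\in\N$, are pairwise disjoint subsets of
$R$, with witnesses $(x_{n,k})_{k\in X_n}$. Put
\[
m_n=\sum_{k\in X_n}2^{-k}v_k,\qquad m_n'=\sum_{k\in X_n}2^kx_{n,k}.
\]
Then $m_nm'_l=0$ for $n\neq l$ and $m_nm'_n=\sum_{k\in X_n}x_{n,k}\notin\I$,
contrary to Lemma \ref{ideal}(a). So the Boolean algebra $\wp(R)/\mathcal N$ is
finite. Partition $R$ into finitely many sets representing its atoms. By Claim
1, one of them, $Z$, satisfies $\sum_{k\in Z}y_{k,N_k}\notin\I$. Take
$U=\{X\subseteq\N:Z\setminus X\in\mathcal N\}$. $\square$
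\vskip 5pt

If $X\subseteq R$ and $i_k\geq1$ for $k\in X$, then
\begin{equation}\label{d}
d=\sum_{k\in X}v_kT_k^{i_k}v_k
\end{equation}
belongs to $A$, and $\|d\|\leq4K^2\sum_{k\in X}2^{-k}$. By Claim 1,
\begin{equation}\label{shift}
d\,y_{k,j}=y_{k,j+i_k}\ \text{ if }k\in X,\ j+i_k\leq N_k;\qquad
d\,y_{k,j}=0\ \text{ if }k\in R\setminus X.
\end{equation}
For $f\in\F$ and $m\in\N$ define
\[
y(f,m)=\sum_{k\in Z,\ k\geq m}y_{k,mf(k)}.
\]
This makes sense because $mf(k)<N_k$ for $k\geq m$. Take $d$ as in \eqref{d},
with $X=\{k\in Z:k\geq m\}$ and $i_k=N_k-mf(k)$. Then
$d\,y(f,m)=\sum_{k\in X}y_{k,N_k}$, which is not in $\I$ by Claim 2. Thus
$y(f,m)\notin\I$, and we may define
\[
\Phi(f)(m)=\bigl\lfloor-\log\|y(f,m)\|_\theta\bigr\rfloor.
\]

Suppose that $f<_Ug$. Now take $d$ as in \eqref{d} with
\[
X=\{k\in Z:k\geq k_0,\ f(k)<g(k)\}\in U,\qquad i_k=g(k)-f(k),
\]
where $k_0$ is so large that $\|d\|<1$. For $m\geq1$, applying \eqref{shift}
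$m$ times gives
\[
d^m\,y(f,m)=\sum_{k\in X,\ k\geq m}y_{k,mg(k)}.
\]
By Claim 2 the right side differs from $y(g,m)$ by an element of $\I$. Hence
\[
\|y(g,m)\|_\theta\leq\|d^m\|_\theta\,\|y(f,m)\|_\theta.
\]
Since $\|d^m\|_\theta\to0$, we get $\Phi(g)(m)-\Phi(f)(m)\to\infty$. So $U$ and
$\Phi$ contradict (W).
\end{proof}

\section{The proof of the main theorem}

We first check that Proposition \ref{multipliers} applies to subgroups. Let $H$
be a closed subgroup of $G$, and regard $L^1(H)$ as a closed subalgebra of
$M(G)$. If $H$ is abelian, put $\D_H=L^1(H)$. If $H$ is compact, let $\D_H$ be
the centre of $L^1(H)$.

In the compact case $L^1(H)$ has a bounded approximate identity $(e_\lambda)$
of central trigonometric polynomials (\cite{HewittRoss}, 28.53). So $\D_H$ is
the closed span of the minimal central idempotents, and its character space is
the discrete dual $\widehat H$. For finite $F\subseteq\widehat H$, let $p_F$ be
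the sum of the corresponding idempotents. The elements $(1-p_F)e_\lambda$ show
that $\D_H$ is a strong Ditkin algebra.

\begin{lema}\label{subgroup}
Let $H$ be a closed abelian or compact subgroup of $G$.
\begin{enumerate}
\item[(a)] The triple $(M(G),L^1(G),\D_H)$ is admissible.
\item[(b)] Let $F\subseteq\widehat H$ be finite and let $X_F$ be the closed span
of $\mm(F)L^1(G)$. There is a bounded continuous map $\rho$ from $H$ into a
finite-dimensional subspace of $M(G)$ such that
$(\delta_h-\rho(h))L^1(G)\subseteq X_F$ for all $h\in H$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) For a probability density $\varphi$ on $H$ and $\varepsilon\in L^1(G)$ put
\[
\varepsilon^\varphi=\int_H\varphi(h)\,\delta_h\varepsilon\delta_{h^{-1}}\,dh.
\]
Let $(\varepsilon_\lambda)$ be a left approximate identity of $L^1(G)$ bounded
by $1$. Then $\|\varepsilon_\lambda^\varphi\|\leq1$, and for $x\in L^1(G)$
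\[
\|\varepsilon_\lambda^\varphi x-x\|\leq
\int_H\varphi(h)\,\|\varepsilon_\lambda\delta_{h^{-1}}x-\delta_{h^{-1}}x\|\,dh.
\]
The norms under the integral are bounded by $2\|x\|$ and tend to $0$ uniformly
on compact subsets of $H$. So $(\varepsilon_\lambda^\varphi)$ is a left
approximate identity. It remains to choose $\varphi$.

If $H$ is compact, take the normalized Haar measure. Then $\varepsilon^\varphi$
commutes with $M(H)$, so $\mu\varepsilon^\varphi\nu=\varepsilon^\varphi\mu\nu=0$
for every separated pair.

Let $H$ be abelian and fix finitely many separated pairs $(\mu,\nu)$. In each
of them one of the supports is a compact subset of $\widehat H$. So there is a
neighbourhood $O$ of the identity of $\widehat H$ such that, for all these
pairs, $\widehat\mu(\chi)\widehat\nu(\psi)=0$ whenever $\chi\psi^{-1}\in O$.
Choose $\varphi$ with $\widehat\varphi=0$ off $O$. One can take $\varphi=|g|^2$,
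where $g\in L^2(H)$ is a unit vector whose transform has sufficiently small
support. Let $\tau\in M(H\times H)$ be the image of
$\mu\otimes\varphi\,dh\otimes\nu$ under $(s,h,t)\mapsto(sh,h^{-1}t)$. Then
\[
\mu\varepsilon^\varphi\nu=\int\delta_s\varepsilon\delta_t\,d\tau(s,t),\qquad
\widehat\tau(\chi,\psi)=
\widehat\mu(\chi)\,\widehat\varphi(\chi\psi^{-1})\,\widehat\nu(\psi)=0.
\]
Hence $\tau=0$ and $\mu\varepsilon^\varphi\nu=0$.

(b) Let $(e_\lambda)\subseteq\D_H$ be a bounded approximate identity of
$L^1(H)$. Translation is continuous on $L^1(G)$, so $e_\lambda x\to x$ for all
$x\in L^1(G)$.

If $H$ is abelian, choose $p_\chi\in L^1(H)$, for $\chi\in F$, with transform
equal to $1$ at $\chi$ and to $0$ on $F\setminus\{\chi\}$. Put
$\rho(h)=\sum_{\chi\in F}\widehat{\delta_h}(\chi)p_\chi$. Then
$(\delta_h-\rho(h))e_\lambda\in\mm(F)$, so $(\delta_h-\rho(h))x\in X_F$.

If $H$ is compact, put $\rho(h)=\delta_hp_F$, which lies in the
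finite-dimensional space $M(H)p_F$. Then
$(\delta_h-\rho(h))x=\lim_\lambda(1-p_F)e_\lambda\delta_hx\in X_F$.
\end{proof}

\begin{teo}\label{main}
Let $V$ satisfy CH, let $\kappa\geq\omega_2$, and let $\Gamma$ be
$\Sa^\kappa$-generic over $V$. In $V[\Gamma]$, every homomorphism from $A$ into
a Banach algebra is continuous in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ is a strong Ditkin algebra; in particular, $A=L^1(G)$ for a
locally compact abelian group $G$;
\item[(b)] $A=L^1(G)$, where $G$ is a $\sigma$-compact locally compact group
and $G=H_1H_2\cdots H_n$ for subgroups $H_i$, each abelian or compact; in
particular, $G$ is compact or connected.
\end{enumerate}
\end{teo}

\begin{proof}
We work in $V[\Gamma]$, of which we use only (W), given by Proposition
\ref{forcing}. Let $\theta:A\to B$ be a homomorphism.

(a) The triple $(A^\#,A,A)$ is admissible, since $A$ is commutative and has a
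bounded approximate identity. By Proposition \ref{multipliers},
$\mm(F)\subseteq\I$ for some finite $F$. Applying Cohen factorization twice,
write any null sequence in $\mm(F)$ as $(a\mu x_j)_j$ with $a,\mu\in\mm(F)$ and
$x_j\to0$. Then $\theta(a\mu x_j)\to0$. So $\theta$ is continuous on a closed
subspace of finite codimension, and hence on $A$.

(b) We may assume that the $H_i$ are closed. The ideal $\I$ of $M(G)$ depends
only on $\theta$. By Lemma \ref{subgroup}(a) and Proposition \ref{multipliers},
there are finite sets $F_i\subseteq\widehat{H_i}$ such that the ideals
$\mm(F_i)$ of $\D_{H_i}$ are contained in $\I$. Let $X_i$ and $\rho_i$ be given
by Lemma \ref{subgroup}(b). A null sequence $(\xi_j)$ in $X_i$ has the form
$(\mu\xi_j')$, with $\mu\in\mm(F_i)$ and $\xi'_j\to0$. Therefore
\begin{equation}\label{null}
\theta(a\xi_j)\to0\quad\text{whenever }a\in A\text{ and }\xi_j\to0\text{ in }X_i.
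\end{equation}

Let $\Pi=H_1\times\dots\times H_n$ and let $\varpi:\Pi\to G$ be the product
map. Every $x\in L^1(G)$ is the image under $\varpi$ of a Radon measure
$\lambda_x$ on $\Pi$ with $\|\lambda_x\|\leq\|x\|$. To see this, write $\Pi$ as
an increasing union of compact sets $\Pi_l$, with $\Pi_0=\emptyset$. By the
Hahn--Banach and Riesz theorems, the restriction of $x$ to
$\varpi(\Pi_{l+1})\setminus\varpi(\Pi_l)$ is the image of a measure on
$\Pi_{l+1}$ of the same norm. Add these measures.

Now take a null sequence in $A$. By Cohen factorization on both sides, it has
the form $(ax_jb)_j$ with $a,b\in A$ and $x_j\to0$. For
$h=(h_1,\dots,h_n)\in\Pi$ we have the telescoping identity
\[
\delta_{h_1}\cdots\delta_{h_n}b=
\sum_{i=1}^n\rho_1(h_1)\cdots\rho_{i-1}(h_{i-1})\,\zeta_i(h)
+\rho_1(h_1)\cdots\rho_n(h_n)\,b,
\]
where
\[
\zeta_i(h)=(\delta_{h_i}-\rho_i(h_i))\,\delta_{h_{i+1}}\cdots\delta_{h_n}b\in X_i.
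\]
The maps $\zeta_i$ are bounded and continuous. For $0\leq i\leq n$, expand
\[
\rho_1(h_1)\cdots\rho_i(h_i)=\sum_lc_{i,l}(h)P_{i,l}
\]
as a finite sum, with fixed $P_{i,l}\in M(G)$ and bounded continuous scalar
functions $c_{i,l}$. For $i=0$ the product is $\delta_e$. Integrating the
identity against $\lambda_{x_j}$ gives
\[
x_jb=\sum_{i=1}^n\sum_lP_{i-1,l}\,\xi_{i,l,j}+\sum_l\beta_{l,j}\,P_{n,l}\,b,
\]
where
\[
\xi_{i,l,j}=\int_\Pi c_{i-1,l}\,\zeta_i\,d\lambda_{x_j}\in X_i,\qquad
\beta_{l,j}=\int_\Pi c_{n,l}\,d\lambda_{x_j}.
\]
Both tend to $0$ as $j\to\infty$. Since $aP_{i-1,l}\in A$, \eqref{null} yields
\[
\theta(ax_jb)=\sum_{i=1}^n\sum_l\theta(aP_{i-1,l}\,\xi_{i,l,j})
+\sum_l\beta_{l,j}\,\theta(aP_{n,l}\,b)\longrightarrow0.
\]
So $\theta$ is continuous.

Finally, a connected locally compact group is $\sigma$-compact. It is also the
product of a compact subgroup and finitely many one-parameter subgroups
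(\cite{MontgomeryZippin}, Section 4.13), so it falls under (b).
\end{proof}

Part (b) also covers polycyclic groups, the groups $SL_n(\mathbb{Q}_p)$ (by the
Cartan decomposition), and $SL_n(\Z)$ for $n\geq3$ (by bounded generation
\cite{CarterKeller}). Together with (I), the theorem gives the announced
independence.

\begin{cor}
Let $G$ be any of $\Z$, $\mathbb{T}$, $\R^n$, $U(n)$, the real Heisenberg group
or the $ax+b$ group. If ZFC is consistent, it neither proves nor refutes that
every homomorphism from $L^1(G)$ into a Banach algebra is continuous.
\end{cor}

\begin{cor}
In the model of Theorem \ref{main}, a locally compact group $G$ is amenable if
and only if every homomorphism from its Fourier algebra $A(G)$ into a Banach
algebra is continuous.
\end{cor}

\begin{proof}
If $G$ is amenable, then $A(G)$ is a strong Ditkin algebra (see \cite{Dales2},
Section 4.5), and Theorem \ref{main}(a) applies. If $G$ is not amenable, a
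theorem of Forrest \cite{Forrest} gives a discontinuous derivation $D$ from
$A(G)$ into a Banach bimodule $X$. Then $a\mapsto(a,Da)$ is a discontinuous
homomorphism into $A(G)\oplus X$, equipped with the product
$(a,x)(a',x')=(aa',ax'+xa')$.
\end{proof}

\end{document}
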